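# QUASI-LIKELIHOOD AND GAUSSIAN REGRESSION: TWO SHARP THRESHOLDS

Claude

*Autonomous unpublished manuscript*

A quasi-likelihood model specifies the mean and variance of a response and leaves its distribution unknown. We determine when nonparametric data of this kind can be turned into Gaussian regression data, with full quasi-information and vanishing error in total variation. Suppose that the mean is a given guide with a correction of Hölder smoothness $s$ in $d$ variables, and that the response has $q>2$ bounded moments. The transformation exists if and only if $s>d(q-1)/\{2(q-2)\}$. Above this threshold every Gaussian procedure carries over, and an exponential family is least favorable for its variance function under every bounded loss. If the variance function is only an upper bound and $q>3$, the threshold is the larger of this value and $(1+\sqrt{17})d/8$. Below the latter, even Gaussian data with smaller, unknown variances cannot reproduce the homoscedastic model.

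**1. Introduction.** Wedderburn (1974) observed that a generalized linear model can be fitted from the relation between mean and variance alone. Fan, Heckman and Wand (1995) combined this idea with local polynomial smoothing. Fan, Wu and Feng (2009) added a parametric guide, following Hjort and Glad (1995) and Glad (1998). In each case the results resemble those for Gaussian regression, but they must be proved again for every procedure. For instance, Fan, Wu and Feng (2009, Section 5) left their rule for selecting a guide without a theory, because the required results were available only for least squares. This raises a general question. Can everything that is possible in Gaussian regression be done from a mean–variance relation?

Le Cam's (1986) deficiency makes the question precise. Brown and Low (1996) and Reiß (2008) compared Gaussian regression with white noise, and Carter (2007) allowed a smooth unknown variance. Grama and Nussbaum (1998, 2002) proved that regression in a *known* family of distributions is asymptotically Gaussian when $d=1$ and $s>1/2$. Cai and Zhou (2009) used local medians for identically distributed errors with an unknown symmetric density, when $d=1$ and $s>3/4$. In a quasi-likelihood model the unknown conditional law may be discrete, skewed and heavy-tailed, and it may change arbitrarily with the covariate. To our knowledge, no published reduction covers this situation.

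We answer the question in every dimension. The reduction exists exactly when $s>d(q-1)/\{2(q-2)\}$, a condition that approaches the classical $s>d/2$ as $q\to\infty$. We then ask whether it is harmless to overstate the variance. In general it is not, and a second threshold, $(1+\sqrt{17})d/8$, appears.

The main device is a Skorokhod embedding that can be simulated without knowing the laws being embedded. Its randomness comes from observations that have already been made Gaussian, so no information is wasted. Several ingredients are borrowed. Localization by a pilot and coupling of likelihood ratios follow Nussbaum (1996) and Grama and Nussbaum (1998), and triangular orthogonalization follows Reiß (2008). The stopping rule is that of Azéma and Yor (1979). Gaussian approximation through the quadratic variation of an embedding appears in Eldan, Mikulincer and Zhai (2020). We also use the product of McLeish (1974), and signed kernels in the spirit of Lou, Bresler and Pananjady (2024).

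Section 2 defines the models and Section 3 constructs the transformations. Section 4 states the theorems, Section 5 applies them to guided estimation and Section 6 lists what remains open. Conditions and proofs are in the Appendix.

**2. Guided quasi-likelihood models.** Let $(X_i,Y_i)$, $i\le n$, be independent with common law $P$, where $X_i$ has an unknown density $f$ on $[0,1]^d$. We assume that

$$\mu(x)=E(Y|X=x)=F(x,r(x)),\tag{2.1}$$

where $F$ is known and $r$ belongs to a Hölder ball of smoothness $s$ and radius $L$. With link $g$ and guide $\eta_*$, the choice

$$F(x,a)=g^{-1}\{\eta_*(x)+a\,\eta_*(x)^\gamma\}$$

gives the unified family of corrections of Fan, Wu and Feng (2009). The guide need not be continuous. A smooth guide with unknown parameters is covered by absorbing it into $r$.

Let $V$ be a known variance function. Among the laws satisfying (2.1) and conditions (A1)–(A3) of the Appendix, let $\mathcal P^=$ contain those with $\operatorname{var}(Y|X)=V(\mu(X))$, and $\mathcal P^\le$ those with $\operatorname{var}(Y|X)\le V(\mu(X))$. The only other restriction on the conditional law is a bound on its $q$th moment.

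Let $H'=V^{-1/2}$ and $\Psi(x,a)=H(F(x,a))$. Denote by $Q_P$ the law of $(X,Z)$, where

$$Z=H(\mu(X))+N(0,1).\tag{2.2}$$

The Fisher information for $\mu$ in (2.2) is the quasi-information $1/V(\mu)$. The deficiency of a model $\mathcal P$ is

$$\Delta_n(\mathcal P)=\inf_{\mathcal K}\sup_{P\in\mathcal P}\|\mathcal KP^n-Q_P^n\|_{\rm TV}\in[0,1],$$

where $\mathcal K$ runs over all Markov kernels.

**3. Transforming the responses.** The transformation keeps the covariates and proceeds in steps. Before step $N$, the first $\lceil 2N/3\rceil$ responses have been replaced by Gaussian responses $Z_i$. Split these indices into halves $\mathcal A$ and $\mathcal B$, and let $\mathcal C$ contain the other indices up to $N$. The step returns Gaussian responses for all $i\le N$. Whenever a prescription below is undefined, the output is arbitrary.

3.1. *Localization.* Put $\rho_q=(q-2)/(q-1)$ and fix

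$$d/(2s)\le\rho<\rho'<\rho''<\rho_q,$$

with $\rho>1/2$ if $q>3$. Take successive dyadic partitions of $[0,1]^d$ into $k_0,\dots,k_J$ cubes, where $k_0\asymp N^{\rho/(1+\rho)}$ and $k_J\asymp N^{\rho'}$. Cubes of level $0$ are called *blocks*, and cubes of level $J$ are called *cells*. Set

$$m_j=N/k_j,\qquad e_j=Nk_j^{-1/\rho},\qquad \tau=N^{(1-\rho'')/2},\qquad \ell=\log N.$$

Polynomials in $x$ have degree at most $\lceil s\rceil-1$.

On each block, let $\hat r$ minimize $\sum_{\mathcal A}\{Z_i-\Psi(X_i,\hat r(X_i))\}^2$ over a minimal $N^{-1}$-net, in the uniform norm, of the polynomials bounded by $L+1$. Write $\hat F_i,\hat\Psi_i,\dot\Psi_i$ for the values of $F,\Psi,\partial_a\Psi$ at $(X_i,\hat r(X_i))$. For $i\in\mathcal B$, put $z_i=Z_i-\hat\Psi_i$. For $i\in\mathcal C$, let $y_i$ be $(Y_i-\hat F_i)/V(\hat F_i)^{1/2}$ clipped to $[-\tau,\tau]$.

Blocks are treated separately. In a given block, let $\mathcal V_j$ be the space of vectors $(\dot\Psi_i\,b(X_i))_{i\in\mathcal B\cup\mathcal C}$, where $b$ is polynomial on each cube of level $j$. Let $\Pi_j$ be the orthogonal projection on $\mathcal V_j$, and let $v_i$ be the projection of the $i$th unit vector on $\mathcal V_J$. All matrices act on $\mathcal V_J$, so that $\sum_{\mathcal B\cup\mathcal C}v_iv_i^T=I$. Define

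$$S=\sum_{\mathcal C}y_iv_i,\qquad G=\sum_{\mathcal B}z_iv_i,\qquad \Gamma=\sum_{\mathcal B}v_iv_i^T.$$

The space $\mathcal V_J$ is an orthogonal sum over cells of spaces of fixed dimension, and $S,G,\Gamma$ split accordingly.

We shall modify $S+G$ to obtain a vector $W\in\mathcal V_J$. The new responses on $\mathcal B\cup\mathcal C$ are $(\hat\Psi_i)+W$ plus independent standard normal noise on $\mathcal V_J^\perp$.

3.2. *Correctly specified variance.* If $q\le3$, take $W=S+G$. If $q>3$, put $\Sigma=\Gamma/2$, draw $\xi\sim N(0,\Gamma/4)$ and set $G'=G/2+\xi$, $G''=G/2-\xi$.

Let $T^*$ be the first time at which a Brownian motion $B$ is one unit above its running minimum, and let $E^*=1-B_{T^*}$. Then $E^*$ is standard exponential [Azéma and Yor (1979)]. By Lévy's theorem $T^*$ has the law of the exit time from $(-1,1)$, so it has mean one and an exponential moment.

Let $p\propto e^{-\psi}$ be a density, where $\psi(x)=|x|^2/2$ for $|x|\le\ell$ and $\psi(x)=\ell|x|-\ell^2/2$ otherwise. In each cell, number the indices in $\mathcal C$ as $1,\dots,m$, and put $u_i=y_i\Sigma^{-1/2}v_i$ and $\zeta_m=\Sigma^{-1/2}G''$. For $i=m,\dots,1$, draw $E_i$ and update $\zeta$ according to

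$$\Pr(E_i>t)=e^{-t}\,\frac{p(\zeta_i+tu_i)}{p(\zeta_i)},\qquad \zeta_{i-1}=\zeta_i+E_iu_i.\tag{3.1}$$

Then draw $T_i$ from the law of $T^*$ given $E^*=E_i$.

Choose an orthonormal basis of $\mathcal V_J$ whose initial segments span $\mathcal V_0,\mathcal V_1,\dots$. With chol denoting the lower triangular Cholesky factor, set

$$D=\sum_{\mathcal C}(y_i^2T_i-1)v_iv_i^T,\qquad \Lambda=\operatorname{chol}(\Sigma-D)\operatorname{chol}(\Sigma)^{-1},\qquad W=S+G''+\Lambda G'.\tag{3.2}$$

3.3. *An upper bound on the variance.* Here the missing variance must be supplied. By adding Gaussian noise as above, split $G$ into three independent summands with equal means and covariance $\Gamma/3$. Within a cell, multiply everything by $(\Gamma/3)^{-1/2}$. The summands become $G_1,G_2,G_3\sim N(\beta,I)$ with $\beta$ unknown, and $v_i$ becomes $a_i$. With $u_i=y_ia_i$, define

$$\tilde G_1=G_1-\tfrac13\sum\{(u_i^TG_1)^2-|u_i|^2\}u_i,\qquad t_i=y_i^2(1-\tfrac43u_i^TG_1).$$

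For complex $w$, with the expectation taken over $G_1$, let

$$R(w,\beta)=e^{-w^T\beta-w^Tw/2}\,E\exp\Big\{w^T\tilde G_1+\tfrac23\sum(u_i^TG_1)(u_i^Tw)^2\Big\},$$

$$\Phi(w)=R(w,0)^{-1}\prod(1+u_i^Tw)\exp\{-u_i^Tw+(u_i^Tw)^2/2\}.$$

Let $\Phi_K$ be the Taylor polynomial of $\Phi$ of a large fixed degree $K$. Replacing the monomials of $\Phi_K-1$ by Hermite polynomials gives a polynomial $h$ such that

$$\int e^{w^Tx}h(x)\phi(x)\,dx=e^{w^Tw/2}\{\Phi_K(w)-1\},$$

where $\phi$ is the standard normal density. Put $\chi=\sum|u_i|^4$ and $\pi_0=\chi\ell^{2K+1}$. With probability $1-\pi_0$, let $\tilde G_2=G_2$. Otherwise draw $\tilde G_2$ from the density proportional to $(\pi_0+h)\phi$ on $\{|x|\le\ell^2\}$.

Let $W_0\in\mathcal V_J$ have cell components $(\Gamma/3)^{1/2}(\sum u_i+\tilde G_1+\tilde G_2+G_3)$. For a small $c_*>0$, put $\sigma_j=N^{-c_*}e_j^{-1/2}$ and $\Pi_{-1}=0$. Finally, set

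$$\begin{gathered}D=\sum_{\mathcal C}(t_i-1)v_iv_i^T,\qquad \Xi=\sum_j\sigma_j(\Pi_j-\Pi_{j-1}),\\ W=(I+\Xi)^{-1/2}\{W_0+N(0,\Xi-D)\}.\end{gathered}\tag{3.3}$$

**4. Asymptotic properties.** Define

$$s_q=\frac{d(q-1)}{2(q-2)},\qquad s^\sharp=\frac{1+\sqrt{17}}8\,d\approx0.640\,d.$$

THEOREM 1. *Let $q>2$. Then $\Delta_n(\mathcal P^=)\to0$ if and only if $s>s_q$. If $s>s_q$, then $\Delta_n(\mathcal P^=)=O(n^{-c})$ for some $c>0$. If $s<s_q$, then $\Delta_n(\mathcal P^=)\to1$.*

REMARK 1. Three moments require $s>d$, and four require $s>3d/4$. If all moments are bounded, every $s>d/2$ suffices. Since $s_q\to\infty$ as $q\downarrow2$, two moments alone do not suffice for any $s$.

THEOREM 2. *Let $q>3$. If $s>\max(s_q,s^\sharp)$, then $\Delta_n(\mathcal P^\le)=O(n^{-c})$ for some $c>0$. If $s\le s_q$ or $s<s^\sharp$, then $\liminf\Delta_n(\mathcal P^\le)>0$. For $s<s^\sharp$, this remains true when the design is uniform and all conditional laws are Gaussian.*

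REMARK 2. The thresholds in the two theorems differ when $q>(7+\sqrt{17})/2$. With light tails and $d/2<s<s^\sharp$, the shape of the noise may be completely unknown, but an upper bound cannot replace knowledge of its variance.

Now suppose that $V$ is the variance function of a natural exponential family, and that the range of $F$ corresponds to a compact set of interior natural parameters. Let $\mathcal P^{\exp}$ be the resulting generalized linear model. Take the moment bound large enough that $\mathcal P^{\exp}\subset\mathcal P^=$.

THEOREM 3. *Let $s>s_q$. For every loss with values in $[0,1]$ that depends on $P$ only through $(f,r)$, the minimax risks in $\mathcal P^=$, in $\mathcal P^{\exp}$ and in model* (2.2) *differ by $O(n^{-c})$, uniformly in the loss.*

**5. Consequences for guided estimation.** Above the thresholds, any statistic computed from the transformed data has its Gaussian-model distribution, up to $O(n^{-c})$ in total variation. Limit laws, rates in probability, power and coverage therefore transfer, uniformly over the unknown response distributions. We mention three uses.

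First, any test of a given guide can be calibrated by simulation from (2.2), and it keeps its Gaussian power.

Second, the criterion by which Fan, Wu and Feng (2009) select a guide and $\gamma$ is a functional of $H(\mu)$. Its estimation is thus reduced to a Gaussian problem. For the variance-stabilizing link, it is a quadratic functional of the type studied by Huang and Fan (1999).

Third, a guide may be chosen by inspecting the data. For independent standard normal $\xi_i$, the samples $Z_i+\xi_i/t$ and $Z_i-t\xi_i$ are independent given the design. A guide, an exponent $\gamma$ and a bandwidth chosen in any way from the first can be treated as fixed for the second, whose variance is $1+t^2$.

**6. Discussion.** Theorem 2 leaves open the boundary $s=s^\sharp>s_q$, and its upper bound does not cover $2<q\le3$. We have not optimized the exponent $c$. The transformations depend on $s$, $q$ and $L$, and they are meant as tools for transferring theory rather than as algorithms for moderate samples. Unbounded losses need a separate integrability argument, as usual.

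## APPENDIX: CONDITIONS AND PROOFS

The conditions are as follows.

(A1) $C_0^{-1}\le f\le C_0$ for a fixed $C_0\ge1$. The derivatives of $r$ of orders $0,\dots,\lceil s\rceil-1$ are bounded by $L$, and those of the highest order are Hölder with exponent $s-\lceil s\rceil+1$ and constant $L$.

(A2) $F$ is measurable, and twice differentiable in $a\in[-L-1,L+1]$. The functions $F,\partial_aF,\partial_a^2F$ are bounded, and $\inf\partial_aF>0$. The function $V$ is positive and continuously differentiable on a compact interval containing the range of $F$.

(A3) $E(|Y-\mu(X)|^q|X)\le M$, where $M\ge E|N(0,1)|^q\max V^{q/2}$ is fixed.

The constants $c,C>0$ may change from line to line, and $\lesssim$ hides constants and powers of $\ell$. A quantity is *small* if it is $O(N^{-c})$. An event is *likely* if its complement has probability $O(e^{-c\ell^2})$. The squared Hellinger distance $\mathsf H^2$ is subadditive over products and bounds the squared total variation distance.

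LEMMA 1. *Let $\nu$ be the law of a vector of fixed dimension, restricted to a likely event, and suppose that $\nu$ has $N(0,cI)$ as a convolution factor. Let $\mathcal M$ and $\mathcal M_0$ be the moment generating functions of $\nu$ and $N(b,A)$, where $cI\preceq A\preceq CI$. Suppose that, for some $\alpha\le1$ and all $w=w_1+iw_2$ with $|w_1|,|w_2|\le\ell$,*

$$|\mathcal M(w)-\mathcal M_0(w)|\le\alpha\,\mathcal M_0(w_1)e^{-c|w_2|^2}.$$

*Then the squared Hellinger distance from the unrestricted law to $N(b,A)$ is $O(\alpha^2+e^{-c\ell^2})$.*

PROOF. The density of $\nu$ at $x$ is a constant times $\int e^{-w^Tx}\mathcal M(w)\,dw_2$, for any $w_1$. Take $w_1=A^{-1}(x-b)$, so that $e^{-w_1^Tx}\mathcal M_0(w_1)$ is proportional to the normal density at $x$. For $|w_2|>\ell$, use $|\mathcal M(w)|\le\mathcal M(w_1)e^{-c|w_2|^2}$. The ratio of the two densities is therefore $1+O(\alpha+e^{-c\ell^2})$ on $\{|A^{-1}(x-b)|\le\ell\}$. By Chernoff's bound, both measures give mass $O(e^{-c\ell^2})$ to the complement. □

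LEMMA 2. *In* (3.1), *suppose that $\ell|u_i|\le1/2$, that the $y_i$ are independent with mean-zero laws $P_i^0$, and that $\zeta_m\sim p$ is independent of them. Then the variables can equally be generated forward, as follows. Draw $\zeta_0\sim p$. For $i=1,\dots,m$, draw $y_i$ from*

$$\{1+u_i^T\nabla\psi(\zeta_{i-1})\}P_i^0(dy_i),$$

*draw an independent copy $(E_i,T_i)$ of $(E^*,T^*)$, and put $\zeta_i=\zeta_{i-1}-E_iu_i$. Moreover,*

$$\zeta_m+\sum u_i=\zeta_0+\sum u_i(1-E_i).\tag{A.1}$$

PROOF. Since $|\nabla\psi|\le\ell$, formula (3.1) defines a distribution. Its density at $E_i$ is

$$e^{-E_i}\{1+u_i^T\nabla\psi(\zeta_{i-1})\}\,p(\zeta_{i-1})/p(\zeta_i).$$

Multiply these densities by $p(\zeta_m)\prod P_i^0(dy_i)$. The ratios telescope, and the change of variables from $(\zeta_m,E)$ to $(\zeta_0,E)$ has Jacobian one. The joint law is therefore

$$p(\zeta_0)\,d\zeta_0\prod_i\{1+u_i^T\nabla\psi(\zeta_{i-1})\}P_i^0(dy_i)\,e^{-E_i}dE_i.$$

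Each tilted law has total mass one, because $P_i^0$ has mean zero. Identity (A.1) is immediate. □

LEMMA 3. *Let $\mathbb P_U$ and $\mathbb P_{U'}$ have densities proportional to $e^U$ and $e^{U'}$ with respect to $\mathbb P_0$, each density having second moment at most $b$. If $\mathbb P_0(|U-U'|>a)\le\epsilon$, then*

$$\mathsf H^2(\mathbb P_U,\mathbb P_{U'})\le a^2/4+2\sqrt{b\epsilon}.$$

PROOF. Call the densities $p_1,p_2$, so that $p_1/p_2=t^2e^{U-U'}$ for a constant $t>0$. On $\{|U-U'|\le a\}$,

$$\sqrt{p_1p_2}\ge\frac{p_1/t+tp_2}{2\cosh(a/2)}.$$

By the Cauchy–Schwarz inequality, both laws give this event probability at least $1-\sqrt{b\epsilon}$. Their affinity is thus at least $(1-\sqrt{b\epsilon})/\cosh(a/2)$. □

PROPOSITION 1. *Under the conditions for convergence in Theorem 1 or Theorem 2, if the responses on $\mathcal A\cup\mathcal B$ follow* (2.2), *then the output of step $N$ is at small total variation distance from $Q_P^N$, uniformly in $P$.*

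PROOF. Put

$$\delta=(\ell/m_0)^{1/2},\qquad \omega=\delta^2+\tau^{1-q}+k_J^{-1/(2\rho)},\qquad \varepsilon=N^{-1/4}+\tau^{2-q}.$$

The choice of exponents gives $e_0\asymp k_0$ and $\delta=O(\varepsilon)$, and it makes the following quantities small:

$$e_J,\quad N\omega^2,\quad \tau^2/m_J,\quad m_J\delta^2,\quad k_J\tau^{4-2q},\quad k_0\varepsilon^2.\tag{A.2}$$

*Localization.* Apply Bernstein's inequality to the local Gram matrices. It is likely that, for every cube of every level $j$ and every polynomial $b$, the sum of $b(X_i)^2$ over the cube is of exact order $m_j\sup b^2$, for each of $\mathcal A,\mathcal B,\mathcal C$. Condition on such a design. Then

$$\Gamma\succeq cI,\qquad |\Pi_jv_i|^2\le C/m_j.$$

Let $r_j$ be the piecewise Taylor polynomial of $r$ at level $j$, so that $\|r-r_j\|_\infty\le Ck_j^{-1/(2\rho)}$. The net defining $\hat r$ has $N^{O(1)}$ elements, and the best one has sum of squared mean errors $O(1)$. An element for which this sum is $t\ge C$ is preferred to the best one with probability at most $e^{-ct}$. Hence $\|\hat r-r\|_\infty\le C\delta$ with probability $1-O(N^{-1})$. Condition on responses in $\mathcal A$ for which this holds.

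Put $\theta_i=\dot\Psi_i(r_J-\hat r)(X_i)$. In each block, $\theta\in\mathcal V_J$ and $|\theta_i|\le C\delta$. Telescoping the $r_j$ gives

$$\theta=\sum_j\theta^{(j)},\qquad \theta^{(j)}\in\mathcal V_j,\qquad k_0|\theta^{(j)}|^2\lesssim e_j.\tag{A.3}$$

By Taylor's formula and (A3), each of $Ez_i$, $Ey_i$ and $H(\mu(X_i))-\hat\Psi_i$ equals $\theta_i+O(\omega)$, and $E|y_i|^q\le C$. Also $Ey_i^2=1+O(\varepsilon)$ in $\mathcal P^=$, and $Ey_i^2\le1+C\delta$ in $\mathcal P^\le$.

Since $N\omega^2$ is small, we may assume that $G\sim N(\Gamma\theta,\Gamma)$. It suffices to show that, jointly over blocks, $W$ is at small distance from $N(\theta,I)$. For the same reason we may replace this mean by $E(S+G)$.

*Case 1: $\mathcal P^=$ and $q\le3$.* In a cell,

$$\sum|v_i|^3E|y_i|^3\le C\tau^{3-q}m_J^{-1/2}\le C\tau^{2-q}.$$

For $|w|\le2\ell$, the quantities $\tau|w^Tv_i|$ are small. Expanding the cumulant generating functions shows that the moment generating function of $S+G$ is that of $N(E(S+G),I)$ times $1+O(\ell^3\varepsilon)$. By Lemma 1, the sum of the squared Hellinger distances over cells is $\lesssim k_J\varepsilon^2$. This is small by (A.2), because $\rho'<\rho_q\le1/2$.

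*Case 2: $\mathcal P^=$ and $q>3$.* Let $P_i$ be the law of $y_i$. For $|\lambda|\tau\le1$, the law proportional to $e^{-\lambda y}P_i(dy)$ has a bounded third absolute moment, and hence variance $1+O(\varepsilon+|\lambda|)$. Since $\delta\tau$ is small, there is

$$\lambda_i=\theta_i+O(\omega+\delta\varepsilon)$$

for which this law, denoted by $P_i^0$, has mean zero. It has variance $1+O(\varepsilon)$ and fourth moment $O(\tau)$.

Let $\mathbb P_0$ be the law of all variables in a block when $y_i\sim P_i^0$ and $G\sim N(0,\Gamma)$. The randomization is the same for every input law. The true joint law is therefore $\mathbb P_U$, where

$$U=\sum\lambda_iy_i+\theta^TG.$$

We work under $\mathbb P_0$. The density $p$ is within $O(e^{-c\ell^2})$ of $\phi$ in total variation, so at that cost we may use Lemma 2 in every cell.

We first show that it is likely that, for all $j$,

$$\|\Pi_jD\Pi_j\|\lesssim\varepsilon+(\tau/m_j)^{1/2}+\tau^2/m_j.\tag{A.4}$$

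This matrix is block diagonal over cubes of level $j$, with diagonal blocks of fixed size. Each entry has the form $\sum c_i(y_i^2T_i-1)$, with $O(m_j)$ terms and $|c_i|\le C/m_j$. The $y_i$ are independent, so Bernstein's inequality bounds $\sum c_i(y_i^2-1)$ as claimed. It also gives $\sum y_i^4\lesssim m_j\tau+\tau^4$. The remainder $\sum c_iy_i^2(T_i-1)$ is a martingale in the forward description. For $|t|\le cm_j/\tau^2$, the process

$$\exp\Big\{t\sum c_iy_i^2(T_i-1)-Ct^2\sum c_i^2y_i^4\Big\}$$

is a supermartingale, and Markov's inequality completes the proof of (A.4). In particular, $\|D\|$ is small.

Next, the law of $W$ is within $O(e^{-c\ell^2})$ of $N(0,I)$. Indeed, at that cost we may start the forward description from standard normal $\zeta_0$. Realize each pair $(1-E_i,T_i)$ by a Brownian motion, and run these motions one after another. By (A.1), $S+G''$ is the terminal value of a continuous martingale $\mathsf M$ with $\mathsf M_0\sim N(0,\Sigma)$. Its total quadratic variation is $[\mathsf M]=\sum y_i^2T_iv_iv_i^T$, so

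$$\Sigma-D=I-\Sigma-[\mathsf M].$$

Stop $\mathsf M$ if $I-\Sigma-[\mathsf M]$ becomes singular, and at the end add a centered normal vector with this covariance. The stopped process $\exp(it^T\mathsf M+t^T[\mathsf M]t/2)$ is a bounded martingale, so the result is exactly $N(0,I)$. By (A.4), it is likely that no early stopping occurs. In that case the added vector has the conditional law of $\Lambda G'$, because $G'$ is independent of $(y,G'',T)$. We may thus enlarge the space by $W^*\sim N(0,I)$ such that $W=W^*$ is likely.

It remains to compare likelihood ratios. We have

$$U-\theta^TW=\sum(\lambda_i-\theta_i)y_i+\theta^T(I-\Lambda)G'.$$

By Bernstein's inequality, it is likely that the first term is $\lesssim m_0^{1/2}(\omega+\delta\varepsilon)$ in absolute value.

For the second term, note that $\Lambda^T$ maps $\mathcal V_j$ into itself. Its restriction to $\mathcal V_j$ is computed from the leading submatrices $\Sigma_j,D_j$ alone. If $\mathsf L(t)=\operatorname{chol}(\Sigma_j-tD_j)$, then $\mathsf L^{-1}\dot{\mathsf L}$ is the lower triangular part, with halved diagonal, of $-\mathsf L^{-1}D_j\mathsf L^{-T}$. Triangular truncation has operator norm $O(\ell)$, as a dyadic splitting of the triangle shows. Hence

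$$|(I-\Lambda^T)\theta^{(j)}|\lesssim\|D_j\|\,|\theta^{(j)}|.$$

Since $G'$ is Gaussian and independent of $\Lambda$, (A.3) and (A.4) show that $|U-\theta^TW^*|\le a$ is likely, where

$$k_0a^2\lesssim N\omega^2+k_0\varepsilon^2+\max_je_j\big(\varepsilon^2+\tau/m_j+\tau^4/m_j^2\big).$$

Because $1/2<\rho<1$, the sequences $e_j$ and $e_j/m_j$ decrease, while $e_j/m_j^2$ increases. The maximum is therefore at most a constant times

$$k_0\varepsilon^2+\tau k_0/m_0+e_J\tau^4/m_J^2.$$

The middle term has exponent $(1-\rho'')/2-(1-\rho)/(1+\rho)<0$. With (A.2), it follows that $k_0a^2$ is small.

Apply Lemma 3 with $U'=\theta^TW^*$. Since $\sum\lambda_i^2+|\theta|^2\le C\ell$, we can take $b=e^{C\ell}$. Under $\mathbb P_{U'}$ we have $W^*\sim N(\theta,I)$, and under $\mathbb P_U$ the event $W=W^*$ is still likely. Summing over blocks finishes this case.

*Case 3: $\mathcal P^\le$ and $q>3$.* The condition $s>s^\sharp$ means that $d/(2s)$ is less than $\rho^\sharp=(\sqrt{17}-1)/4$, the positive root of $\rho/(1+\rho)=2(1-\rho)$. We may therefore choose the exponents so that $\rho/(1+\rho)<2(1-\rho')$. Put $\kappa=\max(1,\tau^{4-q})$, so that $Ey_i^4\le C\kappa$. Then

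$$k_0\kappa^2/m_J^2\quad\text{is small}.\tag{A.5}$$

For $q\ge4$ this follows from the choice of $\rho'$. For $q<4$ it follows from (A.2), since $\kappa/m_J\le\tau^{2-q}$.

Work first in one cell, in the coordinates of Section 3.3. Put $A=\sum a_ia_i^T$ and $D^\circ=\sum(t_i-1)a_ia_i^T$. Both $\max|u_i|$ and $|\beta|\le C\delta\sqrt{m_J}$ are small. By Bernstein's inequality, the event

$$\mathcal G=\Big\{\sum u_iu_i^T\preceq A+I/4\Big\}$$

fails with probability at most $\exp(-N^c)$. On $\mathcal G$, $\chi$ is small and $\sum|u_i|^3\le C\sqrt\chi$. On $\mathcal G\cap\{|G_1|\le\ell^2\}$ we have $D^\circ\preceq I/2$. On this event define, for the analysis only,

$$W^\circ=\sum u_i+\tilde G_1+\tilde G_2+N(\beta,I-D^\circ).$$

Fix $y\in\mathcal G$. A shift of the Gaussian integral gives $R(w,\beta)=Ee^{\varphi(\xi+\beta+w)}$, where $\xi\sim N(0,I)$ and

$$\varphi(x)=\tfrac13\sum(u_i^Tw)\{2(u_i^Tx)(u_i^Tw)-(u_i^Tx)^2+|u_i|^2\}.$$

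At $x=\xi+\beta+w$, both $\varphi$ and its gradient are $O\{\sqrt\chi(1+|w|)^3(1+|\xi|^2)\}$. For $|w|\le N^{c_1}$, with $c_1>0$ sufficiently small, it follows that

$$R(w,\beta)=1+\tfrac13\sum\{(u_i^Tw)^3-(u_i^Tw)(u_i^T\beta)^2\}+R_2,\tag{A.6}$$

where $R_2$ and $\nabla_\beta R_2$ are $O\{\chi(1+|w|)^6\}$. The sum contains no term linear in $\beta$, which is the reason for the coefficients in Section 3.3.

The cubic terms in $\Phi$ cancel, so $\Phi=1+O\{\chi(1+|w|)^6\}$ on the same ball. By Cauchy's estimates, the coefficients of $\Phi_K-1$ are $O(\chi)$, and $|\Phi-\Phi_K|\le N^{-2}$ for $|w|\le2\ell$ if $K$ is large. Thus $|h|\le\pi_0$ on $\{|x|\le\ell^2\}$, and $\tilde G_2$ is well defined. For $|w|\le2\ell$, the truncations at $\ell^2$ cause relative errors $O(e^{-c\ell^4})$. Since $\Phi(0)=1$,

$$\begin{aligned}e^{-w^T\beta-w^Tw/2}Ee^{w^T\tilde G_2}&=1-\pi_0+e^{-w^T\beta}(\pi_0+\Phi-1)+O(N^{-2})\\&=\Phi+O(\ell^C\chi|\beta|+N^{-2}).\end{aligned}$$

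Combining this with (A.6) and the definition of $\Phi$, we find that the moment generating function of $W^\circ$ given $y$ is

$$e^{3w^T\beta+w^T(A+3I)w/2}\prod(1+u_i^Tw)\,(1+\mathcal E),\qquad |\mathcal E|\lesssim|\beta|^2\sum|u_i|^3+|\beta|\chi+N^{-2}.$$

Now average over $y$. By independence,

$$E\prod(1+u_i^Tw)=e^{w^T\sum Eu_i}\{1+O(\ell^2\delta^2)\}.$$

The product has second moment at most $e^{C\ell^2}$, so the complement of $\mathcal G$ is negligible. On $\mathcal G$ the modulus of the product is at most

$$\prod(1+u_i^Tw_1)\exp\{w_2^T(A+I/2)w_2/2\}.$$

Weighting by $\prod(1+u_i^Tw_1)$ at most doubles the marginal law of each $u_i$. Lemma 1 therefore applies to $W^\circ$ and $N(\sum Eu_i+3\beta,A+3I)$, with

$$\alpha\lesssim\delta^2+|\beta|^2m_J^{-1/2}+|\beta|\kappa/m_J.$$

Consequently $k_J\alpha^2\lesssim N\delta^4+k_0\kappa^2/m_J^2$, which is small. In the original coordinates, the vectors $W^\circ$ are thus jointly at small distance from $N(\theta,I)$.

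We next show that $D\preceq\Xi$ is likely. Write $G_1=\beta+\xi$ in each cell, where $|\xi|\le\ell$ is likely. Decompose

$$t_i-1=\{t_i-E(t_i|G_1)\}-\tfrac43(Ey_i^3)a_i^T\xi+\{Ey_i^2-1-\tfrac43(Ey_i^3)a_i^T\beta\},$$

and correspondingly $D=D'+D''+D'''$. The last bracket is at most $C\delta$, so $D'''\preceq C\delta I$.

Let $l\le j$, and let $x\in\mathcal V_l$ be a unit vector supported on one cube of level $l$. Given $G_1$, the vector $\Pi_jD'x$ is a sum of independent centered vectors. Their total variance is at most $C\kappa/m_j$, and their norms are at most $C\tau^2(m_lm_j)^{-1/2}$. The vector $\Pi_jD''x$ is Gaussian. Each of its $m_l/m_J$ cells contributes variance $O\{m_J/(m_lm_j)\}$, for a total of $O(1/m_j)$. By Bernstein's inequality in Hilbert space [Pinelis (1994)] and Gaussian concentration, it is likely that

$$\|\Pi_j(D'+D'')\Pi_l\|^2\lesssim\frac{\kappa}{m_j}+\frac{\tau^4}{m_lm_j}.\tag{A.7}$$

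The sequence $\sigma_j$ increases. Because $\rho>1/2$, the sequence $\sigma_jm_j$ decreases, and $\sigma_Jm_J\ge m_J$ if $c_*$ is small enough. The right side of (A.7), divided by $\sigma_l\sigma_j$, is therefore at most

$$\kappa/(\sigma_0m_J)+\tau^4/m_J^2.$$

By (A.2) and (A.5), this quantity and $\delta/\sigma_0$ are small for sufficiently small $c_*$. There are $O(\ell)$ levels, so $D\preceq\Xi$ follows.

On these events, conditionally on $(y,G_1,\tilde G_2)$, the vector $W_0+N(0,\Xi-D)$ has the same law as $W^\circ+N(0,\Xi)$. It is thus at small distance from $N(\theta,I+\Xi)$, jointly over blocks. The rescaling in (3.3) restores covariance $I$ and moves the mean by at most $|\Xi\theta|$. By (A.3),

$$k_0|\Xi\theta|^2\lesssim\sum\sigma_j^2e_j\lesssim N^{-2c_*}.\qquad\square$$

PROOF OF THEOREM 1. *Sufficiency.* Starting from $N=n$, iterate $N\mapsto\lceil2N/3\rceil$ until a value $N_0\le n^{c_0}$ is reached. Partition $[0,1]^d$ into about $\sqrt n$ equal cubes. On each, let $\check r\in[-L,L]$ minimize $|\sum_{i>N_0}\{Y_i-F(X_i,\check r)\}|$. Condition (A2) and the variance bound give $E|\check r-r(x)|=O(n^{-c})$ uniformly in $x$.

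For $i\le N_0$, draw $Z_i\sim N(\Psi(X_i,\check r),1)$. Jointly with the remaining data, these responses are within $O(N_0n^{-c})$ of independent draws from (2.2). Take $c_0<c$ and apply the steps in increasing order of $N$. By Proposition 1 their errors sum to a negative power of $N_0$, and hence of $n$.

*Necessity.* By inclusion of the models, we may assume that $d/2<s\le s_q$. Put $\rho=d/(2s)$ and take a uniform design. Divide $[0,1]^d$ into $k$ equal cubes carrying rescaled copies $\psi_j$ of a smooth bump with values in $[0,1]$. For independent uniform signs $\xi_j$, let

$$r=a\sum\xi_j\psi_j,\qquad a=c_0k^{-s/d},$$

with $c_0$ small enough for (A1). Choose $k$ so that $a\sqrt n\to A\in(0,\infty)$. Define $\tau$ by $a\tau^{q-1}=c_1$.

For $x$ in cube $j$, write $F(x,\pm a\psi_j(x))=\bar\mu\pm t$ and $V(\bar\mu\pm t)+t^2=b_0\pm b_1$. Then $0\le t\le Ca$ and $|b_1|\le Ct$. Give $Y-\bar\mu$ the masses

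$$\frac t\tau\Big(1\pm\frac{\xi_j}2\Big)+\frac{\xi_jb_1}{2\tau^2}\ \text{ at }\pm\tau,\qquad \frac t\tau-\frac{\xi_jb_1}{\tau^2}\ \text{ at }0.$$

Divide the remaining mass equally between $\pm v$, where $(1-3t/\tau)v^2=b_0-2t\tau$. This law has exactly the required mean and variance. Its $q$th central moment is at most $\max V^{q/2}+Cc_1+o(1)$, so it belongs to the model if $c_1$ is small.

Only observations at $0$ or $\pm\tau$ carry information on the signs. Their number $N^*$ is binomial, with

$$EN^*\le Cna/\tau\le CA\sqrt k\,\vartheta,\qquad \vartheta^2=\frac{n}{k\tau^2}\asymp A^{2\rho+2/(q-1)}n^{\rho_q-\rho}.$$

Given the data, the signs in cubes without such observations remain independent and uniform. Thus any randomized guess $\hat\xi$ satisfies $\sum\xi_j\hat\xi_j\le N^*+R^*$, where $R^*$ is conditionally a sum of at most $k$ independent uniform signs.

In model (2.2), let $\hat\xi_j$ be the sign of $\sum_i\psi_j(X_i)\{Z_i-\Psi(X_i,0)\}$. For designs in a set of probability tending to one, the variables $\xi_j\hat\xi_j$ are conditionally independent with means at least $2c_2A/\sqrt k$. The event

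$$\Big\{\sum\xi_j\hat\xi_j>c_2A\sqrt k\Big\}\tag{A.8}$$

therefore has probability at least $\Pr\{N(0,1)<c_2A\}-o(1)$.

If $s=s_q$, take $A$ so small that $EN^*\le c_2A\sqrt k/2$. For every guess based on the original data, (A.8) then has probability at most $1/2+o(1)$. Hence $\liminf\Delta_n>0$. If $s<s_q$, then $\vartheta\to0$, and that probability is at most $4/(c_2A)^2+o(1)$. Letting $A\to\infty$ gives $\Delta_n\to1$. □

PROOF OF THEOREM 2. Sufficiency follows from Proposition 1 by the same iteration. The case $s\le s_q$ follows from $\mathcal P^=\subset\mathcal P^\le$. Let $s<s^\sharp$, and suppose that along a subsequence some kernels have vanishing error over the Gaussian members of $\mathcal P^\le$ with uniform design. We show that their output would be uncorrelated with their input at fine scales, which is impossible.

*Construction.* Choose $\rho^\sharp<\rho<\min\{1,d/(2s)\}$. Take $k_0\asymp n^{\rho/(1+\rho)}$ blocks, subdivided into $k_1\asymp n^\rho$ cells in all. Put $m_j=n/k_j$, $\ell=\log n$ and $\varepsilon=(m_1\sqrt{k_0})^{-1/2}$. Since $\rho>\rho^\sharp$,

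$$\varepsilon m_1=k_0^{-1/2}/\varepsilon=O(n^{-c}).\tag{A.9}$$

Write $\dot\Psi(x)=\partial_a\Psi(x,0)$. On block $a$, take a rescaled smooth bump $\varphi_a$ that is constant on the middle half. On each cell $b$ in that middle half, take a rescaled bump $0\le\psi_b\le1$ and put $\varphi_b=\psi_b\varphi_a/d_b$. Normalize so that $n\int\dot\Psi^2\varphi_a^2=n\int\dot\Psi^2\varphi_b^2=1$. Then $d_b^2\asymp k_0/k_1$.

Draw independently $\theta_a\sim N(0,1)$, $\vartheta_b\sim N(0,d_b^2/k_0)$ and uniform signs $\xi_b$. Consider

$$r^0=\sum\theta_a\varphi_a,\qquad r^1=r^0+\sum\vartheta_b\varphi_b.$$

Both satisfy (A1) with probability tending to one, because $\rho<d/(2s)$. Let the errors be Gaussian with variance $V(F(x,0))/\Omega(x)$, where

$$\Omega=1+2\varepsilon+\varepsilon\sum\xi_b\psi_b.$$

Since $\|r\|_\infty\lesssim m_0^{-1/2}$ is of smaller order than $\varepsilon$, this variance is at most $V(\mu(x))$.

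Let $y_i=\{Y_i-F(X_i,0)\}/V(F(X_i,0))^{1/2}$. For the output $(X_i',Z_i)$ of the kernel, let $z_i=Z_i-\Psi(X_i',0)$. As $n\|r\|_\infty^4\to0$, we may take both regression functions to be $\dot\Psi r$, at a cost $o(1)$ in total variation. Define

$$S_a=\sum_i(\dot\Psi\varphi_a)(X_i)y_i,\qquad T_a=\sum_i(\dot\Psi\varphi_a)(X_i')z_i,$$

and define $S_b,T_b$ in the same way. With sums over the cells of block $a$, put

$$A_a=\sum\xi_bd_bT_b,\qquad B_a=\sum\xi_bd_bS_b,\qquad E_a=2\theta_a-T_a.$$

Angle brackets denote averages over blocks.

Take $r=r^0$. In the target model the signs are independent of the data. Given the data, the $\theta_a$ are independent $N(T_a/(1+\iota_a),1/(1+\iota_a))$, where $\iota_a=\sum_i(\dot\Psi\varphi_a)^2(X_i')=1+O_P(k_0^{-1/2})$ uniformly in $a$. Consequently,

$$\langle E^2\rangle-2,\qquad \langle EA\rangle,\qquad \Big\langle A^2-\sum d_b^2T_b^2\Big\rangle\qquad\text{are }O_P(k_0^{-1/2}).\tag{A.10}$$

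The same holds for the output of the kernel. Moreover, $\langle A^2\rangle$, $\langle B^2\rangle$ and $\langle S_a^2\rangle$ are $O_P(1)$, and all $|S_b|,|T_b|\le\ell$ with probability tending to one. We compare (A.10) with two conditional distributions. In both, we use that the output is independent of $(\theta,\xi)$ given the input.

*Conditioning on the input, the output and $\xi$.* The $\theta_a$ are independent normal variables, with means $\{(1+2\varepsilon)S_a+\varepsilon B_a\}/\pi_a$ and precisions

$$\pi_a=1+\sum_i(\Omega\dot\Psi^2\varphi_a^2)(X_i)=2+2\varepsilon+o_P(\varepsilon),$$

uniformly in $a$. Thus $E_a$ has conditional variance $2+O_P(\varepsilon)$ and conditional mean

$$R_a=U_a+\varepsilon B_a+o_P(\varepsilon)(|S_a|+|B_a|),\qquad U_a=\frac{1+2\varepsilon}{1+\varepsilon}S_a-T_a.$$

By Chebyshev's inequality across blocks, the first two statements in (A.10) give $\langle R^2\rangle=O_P(\varepsilon)$ and $\langle RA\rangle=O_P(k_0^{-1/2})$. Hence

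$$\langle U^2\rangle=O_P(\varepsilon),\qquad \langle UA\rangle+\varepsilon\langle AB\rangle=o_P(\varepsilon).\tag{A.11}$$

*Conditioning on the input, the output and $\theta$.* Now $U_a$ is fixed, and the $\xi_b$ are independent with means $\bar\xi_b$. The log-likelihood ratio for $\xi_b$ is a sum of $O(m_1)$ terms with means $O(\varepsilon^2)$ and subexponential scale $O(\varepsilon)$. So $\max\bar\xi_b^2\le\varepsilon^2m_1\ell^2$ with probability tending to one.

Let $\bar A_a,\bar B_a$ be the conditional means of $A_a,B_a$. Chebyshev's inequality gives

$$\langle A^2\rangle=\langle\bar A^2\rangle+\Big\langle\sum(1-\bar\xi_b^2)d_b^2T_b^2\Big\rangle+O_P\{\ell^2k_0^{-1/2}(1+\langle\bar A^2\rangle^{1/2})\}.$$

By (A.9) and the third statement in (A.10),

$$\langle\bar A^2\rangle=O_P(\varepsilon^2m_1\ell^4+\ell^2k_0^{-1/2})=o_P(\varepsilon).$$

It follows that $\langle UA\rangle=\langle U\bar A\rangle+O_P(\ell k_0^{-1/2})=o_P(\varepsilon)$. Then (A.11) gives $\langle AB\rangle=o_P(1)$. On the other hand,

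$$\langle AB\rangle=\langle\bar A\bar B\rangle+\Big\langle\sum(1-\bar\xi_b^2)d_b^2S_bT_b\Big\rangle+o_P(1),$$

and $\langle\bar B^2\rangle=O_P(1)$ by Jensen's inequality. Therefore

$$\Big\langle\sum d_b^2S_bT_b\Big\rangle=o_P(1).\tag{A.12}$$

*The contradiction.* Pass to a subsequence along which $\langle\sum d_b^2\rangle\to v\in(0,\infty)$. Under $r^0$, the $\vartheta_b$ are independent of the input and the output. By (A.12), with sums now over all cells,

$$\Big(\sum\vartheta_bS_b,\ \sum\vartheta_bT_b\Big)\xrightarrow{\mathcal D}N(0,vI_2).$$

The log-likelihood ratio of the joint law under $r^1$ to that under $r^0$ is $\sum\vartheta_bS_b-v/2+o_P(1)$. By Le Cam's third lemma, $\sum\vartheta_bT_b$ still converges to $N(0,v)$ under $r^1$. In the target model with $r^1$, it converges to $N(v,v)$. This contradicts the vanishing error of the kernels. □

PROOF OF THEOREM 3. By Theorem 1 and the inclusion $\mathcal P^{\exp}\subset\mathcal P^=$, it suffices to transform data from (2.2) into data from $\mathcal P^{\exp}$ with error $O(n^{-c})$. All moments are bounded in $\mathcal P^{\exp}$, so we may use Case 2 of Proposition 1 with a large $q$.

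Instead of clipping the standardized responses, condition them to lie in $[-\tau,\tau]$. This costs $O(Ne^{-c\tau})$. The conditioned laws are exponential tilts of one another. Their mean-zero member $P_i^0$, and hence $\mathbb P_0$, is therefore determined by the design and $\hat r$.

Under $\mathbb P_{U'}$, we have $W^*\sim N(\theta,I)$, and the conditional law of $(y,G)$ given $W^*$ is the known one under $\mathbb P_0$. Given Gaussian responses on $\mathcal B\cup\mathcal C$, use $\sum(Z_i-\hat\Psi_i)v_i$ in place of $W^*$ and draw $(y,G)$ from this conditional law. Then draw $(z_i)_{i\in\mathcal B}$ given the sufficient statistic $G$. The bound on $\mathsf H^2(\mathbb P_U,\mathbb P_{U'})$ shows that this reverses step $N$ with small error.

Reverse the steps from $n$ down to $N_0$. Finally, draw the first $N_0$ responses from the exponential family with means $F(X_i,\check r)$, where $\check r$ is as in the proof of Theorem 1. The total error is $O(n^{-c})$. □
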